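\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\kk}{\mathbf k}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Triangulation, persistence and rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biran, Cornea and Zhang defined a weight on the exact triangles of the limit category of a triangulated persistence category. We construct one that is, in addition, invariant under rotation and equivalent to their finer, unstable weight. The main step shows that every $r$-isomorphism has an inverse with $(\frac32r+\ep)$-acyclic cone, improving the known bound $2r$. The constant $\frac32$ is optimal. This answers their question on the rotation of weighted triangles.
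\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Persistence theory turns the qualitative statements of homological algebra into quantitative ones. A contractible filtered complex, for instance, is called $r$-acyclic if some contraction raises the filtration by at most $r$. A filtered chain map is an $r$-isomorphism if its cone is $r$-acyclic. Biran, Cornea and Zhang \cite{BCZ1} axiomatized this situation in the notion of \emph{triangulated persistence category} (TPC), which has since been applied to Fukaya categories \cite{BCZ2,ABC}.

A TPC $\C$ has a class of \emph{strict exact triangles}, each with a weight, and a triangulated limit category $\C_\infty$. The strict weights induce an \emph{unstable weight} $w_\infty$ on the exact triangles of $\C_\infty$. Allowing the first object of a triangle to be shifted upward at no cost gives a smaller weight $\bar w$. The main theorem of \cite{BCZ1} (Theorem 5.1.2 there, Theorem A in the memoir \cite{BCZ2}) states that $\bar w$ is a subadditive \emph{triangular weight}. In particular it satisfies a weighted octahedral axiom, and so defines fragmentation pseudo-metrics on the objects.

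This result has two limitations. First, the free shift loses information: the resulting pseudo-metrics can vanish on objects at positive interleaving distance. Second, the weights do not respect rotation. A triangle with $\bar w=0$ can have a rotation of arbitrarily large weight, and for strict triangles the known estimate doubles the weight (\cite[Proposition 4.2.5]{BCZ1}, \cite[Proposition 2.46]{BCZ2}). By contrast, shadows of Lagrangian cobordisms, which motivated the theory, are rotation invariant. Remark 4.2.7 of \cite{BCZ1} asks how far the doubling can be improved. We are led to the following question.

\medskip
\emph{Does every TPC induce a rotation invariant triangular weight that retains the information in $w_\infty$, and what is the exact cost of a rotation?}
\medskip

Our main result, Theorem \ref{thm:main}, answers both parts for all TPC's. We construct a subadditive, rotation invariant weight $\omega$ that satisfies the weighted octahedral axiom, in the sense specified below. It is at most $r$ on strict triangles of weight $r$, and
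\[
\bar w\ \le\ w_\infty\ \le\ \tfrac32\,\omega,\qquad \omega\ \le\ 2\,w_\infty .
\]
We also prove that, with $R$ denoting rotation,
\[
w_\infty(R^n\Delta)\le \tfrac32\, w_\infty(\Delta)\qquad\text{for all } n\in\mathbb Z .
\]
In both places $\frac32$ is the best possible constant. In particular, the weight preserving rotation hoped for in \cite{BCZ1} does not exist in general. The pseudo-metrics defined by $\omega$ dominate those defined by $\bar w$, up to the factor $\frac32$, and the most basic one is equivalent to the interleaving distance (Corollary \ref{cor:metric}).

Since $\omega$ is an infimum, its octahedral inequality holds up to an arbitrarily small error. This has no effect on pseudo-metrics, and we give rotation invariant weights $\omega_\lambda$, converging to $\omega$, for which there is no error. In \S\ref{subsec:error} we show that the error cannot be removed for $\omega$, nor for $\bar w$. Thus \cite[Theorem 5.1.2]{BCZ1} has to be read with the same proviso.

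The definition of $\omega$ uses lengths of zigzags, which Bubenik and V\'elez-Marulanda \cite{BV} used to define path metrics on the objects of a triangulated category. Whether a cone can be chosen so that it is again killed by a given central element is the question behind Schwede's $n$-order \cite{Sch}. The obstruction in our main example is of the kind that occurs in systems of higher homotopies \cite{Ei}. A factor $2$ similar to the one improved here appears in sheaf theory, in the comparison of weak and strong interleavings \cite[Remark 3.3]{AI}. Our proofs of the upper bounds use only the axioms of a TPC; no enhancement is assumed.

\section{Triangular weights}

\subsection{Basic definitions}
We write $(u_1,u_2,u_3)$ for a triangle $\Delta:A\to B\to C\to TA$ with these maps, and $R\Delta=(u_2,u_3,-Tu_1)$. The next definition is \cite[Definition 2.0.1]{BCZ1}, with normalization constant $w_0=0$.

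\begin{dfn}\label{def:weight}
A \emph{triangular weight} on a triangulated category is a function $w$ from exact triangles to $[0,\infty)$ with the following properties.

(i) Given exact triangles $\Delta_1:A\to B\to C\to TA$ and $\Delta_2:C\to D\to E\to TC$, there are exact triangles $\Delta_3:B\to D\to F\to TB$ and $\Delta_4:TA\to F\to E\to T^2A$ such that
\begin{equation}\label{eq:oct}
w(\Delta_3)+w(\Delta_4)\le w(\Delta_1)+w(\Delta_2)
\end{equation}
and the diagram below commutes, apart from its bottom right square, which anti-commutes.
\[
\xymatrix@R=1.2pc{
A\ar[r]\ar[d]&0\ar[r]\ar[d]&TA\ar@{=}[r]\ar[d]&TA\ar[d]\\
B\ar[r]\ar[d]&D\ar[r]\ar@{=}[d]&F\ar[r]\ar[d]&TB\ar[d]\\
C\ar[r]\ar[d]&D\ar[r]\ar[d]&E\ar[r]\ar[d]&TC\ar[d]\\
TA\ar[r]&0\ar[r]&T^2A\ar@{=}[r]&T^2A}
\]

(ii) $w$ vanishes on the triangles $0\to X\xrightarrow{1}X\to0$ and their rotations. If $B=0$ in (i), then $\Delta_3$ can be taken to be $0\to D\to D\to0$.
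\end{dfn}

We call $w$ an \emph{approximate} triangular weight if, for every $\ep>0$, the same holds with $\ep$ added to the right side of \eqref{eq:oct}. It is \emph{subadditive} if adding an identity $X\to X$ to the second map of a triangle never increases $w$. It is \emph{rotation invariant} if $w(R\Delta)=w(\Delta)$ for all $\Delta$.

We will often use the octahedral axiom in the following form.

\begin{itemize}
\item[(O)] Let $f,g$ be composable, and choose exact triangles with first maps $f$, $g$ and $gf$. There is a morphism $(1,g,g')$ from the triangle on $f$ to the triangle on $gf$, with $\cone g'\cong\cone g$. There is also a morphism $(f,1,f')$ from the triangle on $gf$ to the triangle on $g$, with $\cone f'\cong T\cone f$.
\end{itemize}

\subsection{Weights on Verdier quotients}\label{subsec:verdier}
The basic construction does not involve persistence. Let $\D$ be a small triangulated category, $\cN$ a thick subcategory, and $Q:\D\to\D/\cN$ the Verdier quotient \cite[Chapter 2]{Ne}. Let $\ell:\mathrm{Obj}(\cN)\to[0,\infty)$ be invariant under isomorphisms and under $T$, with $\ell(0)=0$.

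Every isomorphism $\alpha$ of $\D/\cN$ is a composition $Q(\phi_k)^{\pm1}\cdots Q(\phi_1)^{\pm1}$, where the $\phi_j$ have cones in $\cN$. Following \cite{BV}, we assign to such a zigzag the length $\sum_j\ell(\cone\phi_j)$. Let $\|\alpha\|$ be the infimum of these lengths. Clearly
\begin{gather*}
\|\alpha\beta\|\le\|\alpha\|+\|\beta\|,\qquad \|1_X\oplus\alpha\|\le\|\alpha\|,\\
\|\alpha^{-1}\|=\|T\alpha\|=\|{-\alpha}\|=\|\alpha\|,
\end{gather*}
and $\|Q(\phi)\|=0$ if $\phi$ is an isomorphism of $\D$.

\begin{dfn}
A \emph{model} of an exact triangle $\Delta$ of $\D/\cN$ is an exact triangle $\Delta'$ of $\D$ with an isomorphism $(\alpha,\beta,\gamma):Q\Delta'\to\Delta$. We put
\[
\omega(\Delta)=\inf\ \bigl(\|\alpha\|+\|\beta\|+\|\gamma\|\bigr),
\]
where the infimum is over all models of $\Delta$.
\end{dfn}

Models exist by the definition of the triangulation of $\D/\cN$, so $\omega$ is finite.

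\begin{prop}\label{prop:verdier}
The function $\omega$ is a subadditive, rotation invariant, approximate triangular weight on $\D/\cN$. If $\ell$ takes values in $\lambda\mathbb Z$ for some $\lambda>0$, then $\omega$ is a triangular weight.
\end{prop}

The proof rests on the fact that one vertex of a model can be prescribed, with the cost passed to the other two.

\begin{lem}\label{lem:transport}
Let $\Delta:A\to B\to C\to TA$ be exact, let $\gamma_0:C_0\to C$ be an isomorphism of $\D/\cN$, and let $\ep>0$. Then $\Delta$ has a model $(\alpha,\beta,\gamma_0)$ with
\[
\|\alpha\|+\|\beta\|<\omega(\Delta)+\|\gamma_0\|+\ep .
\]
The analogous statements hold at the other two vertices.
\end{lem}

\begin{proof}
Let $\Delta'=(u_1,u_2,u_3)$ be exact in $\D$, with third object $C'$, and let $\phi$ have its cone in $\cN$. If $\phi:C'\to C''$, apply (O) to $\phi u_2$ and rotate back. This gives an exact triangle $\Delta''$ and a morphism $(\phi',1,\phi):\Delta'\to\Delta''$. If $\phi:C''\to C'$, apply (O) to $u_3\phi$. This gives a morphism $(1,\phi',\phi):\Delta''\to\Delta'$. In both cases $\cone\phi'$ is a translate of $\cone\phi$.

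By iteration, if $\xi:C'\to C_0$ is given by a zigzag of length $L$, there are an exact triangle $\Delta''$ of $\D$ and an isomorphism $(\alpha',\beta',\xi):Q\Delta'\to Q\Delta''$ with $\|\alpha'\|+\|\beta'\|\le L$.

Now take a nearly optimal model $(\alpha_1,\beta_1,\gamma_1):Q\Delta'\to\Delta$ and a nearly optimal zigzag for $\xi=\gamma_0^{-1}\gamma_1$. Then $(\alpha_1\alpha'^{-1},\beta_1\beta'^{-1},\gamma_0)$ is the required model. The other vertices are treated by rotating.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:verdier}]
Rotation takes the models $(\alpha,\beta,\gamma)$ of $\Delta$ bijectively to the models $(\beta,\gamma,T\alpha)$ of $R\Delta$, so $\omega$ is rotation invariant. The models $(\alpha,1_X\oplus\beta,1_X\oplus\gamma)$ give subadditivity. Also, $\omega$ vanishes on images of exact triangles of $\D$.

Let $\Delta_1,\Delta_2$ be as in Definition \ref{def:weight}, and let $\ep>0$. Choose a model $(\gamma,\delta,\rho):Q\Delta_2'\to\Delta_2$ with
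\[
\|\gamma\|+\|\delta\|+\|\rho\|<\omega(\Delta_2)+\ep/2 .
\]
By Lemma \ref{lem:transport} there is a model $(\alpha,\beta,\gamma):Q\Delta_1'\to\Delta_1$, with the same $\gamma$, such that
\[
\|\alpha\|+\|\beta\|<\omega(\Delta_1)+\|\gamma\|+\ep/2 .
\]
The third object of $\Delta_1'$ is now the first object of $\Delta_2'$. The octahedral axiom in $\D$ completes these two triangles to a diagram as in Definition \ref{def:weight}, with a new object $F$. Transport its image under $Q$ along $\alpha,\beta,\gamma,\delta,\rho$ and $1_F$. We obtain the required diagram for $\Delta_1,\Delta_2$, with
\[
\omega(\Delta_3)\le\|\beta\|+\|\delta\|,\qquad \omega(\Delta_4)\le\|\alpha\|+\|\rho\| .
\]
This proves \eqref{eq:oct} up to $\ep$.

For the case $B=0$ we first note that
\begin{equation}\label{eq:iso}
\omega(A\to0\to C\xrightarrow{u}TA)=\|u\| .
\end{equation}
Indeed, the model $(1,1,u^{-1})$ gives $\le$. Conversely, by Lemma \ref{lem:transport} we may use models whose second object is $0$. The third map $u'$ of such a model is invertible in $\D$, and $u=T\alpha\circ Q(u')\circ\gamma^{-1}$. This gives $\ge$.

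Now let $\Delta_1$ be the triangle in \eqref{eq:iso} and write $\Delta_2=(v_1,v_2,v_3)$. Take $\Delta_3:0\to D\to D\to0$ and $\Delta_4=(-v_1u^{-1},v_2,-Tu\circ v_3)$. They fit into the diagram, and $(-u,1,1):\Delta_2\to\Delta_4$ is an isomorphism. Hence $\omega(\Delta_4)\le\|u\|+\omega(\Delta_2)=\omega(\Delta_1)+\omega(\Delta_2)$.

Finally, if $\ell$ takes values in $\lambda\mathbb Z$, then so does $\omega$. Choosing $\ep<\lambda$ then gives \eqref{eq:oct} exactly.
\end{proof}

\section{Triangulated persistence categories}

\subsection{Conventions}\label{subsec:conv}
We recall the setting of \cite[\S3, \S4.1]{BCZ1}. In a persistence category over a field $\kk$, morphisms form persistence modules $\{\Mor^a(A,B)\}_{a\in\mathbb R}$. For $f\in\Mor^a(A,B)$ we call $a=\sh(f)$ the \emph{shift} of $f$. For $x\ge0$ we write $t^xf$ for its image in $\Mor^{a+x}(A,B)$. Shifts add under composition, and $t^x$ commutes with composition.

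The category $\C_0$ has the morphisms of shift $0$. The category $\C_\infty$ has the morphism spaces $\varinjlim_a\Mor^a(A,B)$, and $[f]$ denotes the class of $f$ there. An object $K$ is \emph{$r$-acyclic} if $t^r1_K=0$. In that case $t^r$ kills every morphism that factors through $K$.

A TPC has shift functors $\Sigma^a$, with natural isomorphisms $A\to\Sigma^aA$ of shift $a$. They identify $\Mor^a(A,B)$ with $\Mor^0(\Sigma^aA,B)$, and $t^r1_A$ corresponds to a map $\eta_r:\Sigma^rA\to A$. The axioms require that $\C_0$ be triangulated, that the $\Sigma^a$ be exact, that these structures be additive, and that
\begin{equation}\label{eq:axiom}
\cone(\eta_r)\ \text{ be $r$-acyclic for all $A$ and all $r\ge0$.}
\end{equation}
The translation $T$ extends to $\C$ and commutes with $t^x$ \cite[Remark 4.1.2]{BCZ1}.

It is convenient to suppress the $\Sigma^a$. We call a triangle in $\C$ \emph{exact} if its three shifts sum to zero and it becomes an exact triangle of $\C_0$ after its objects are suitably shifted. Every morphism then has a cone, defined up to shift and $0$-isomorphism, and neither ambiguity affects acyclicity. Rotation, the long exact sequences and the octahedral axiom carry over from $\C_0$.

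An \emph{$r$-isomorphism} is a morphism $\phi$ of $\C_0$ with $r$-acyclic cone. By \cite[Proposition 4.1.5]{BCZ1}, it has a left $r$-inverse $\chi$ and a right $r$-inverse $\psi$, meaning that $\chi\phi=t^r$ and $\phi\psi=t^r$. By the same proposition, if $\cone f$ is $r$-acyclic and $\cone g$ is $s$-acyclic, then $\cone(gf)$ is $(r+s)$-acyclic.

\subsection{Inverting $r$-isomorphisms}
The cone of an $r$-inverse is $2r$-acyclic \cite[Corollary 4.1.9]{BCZ1}. Perhaps surprisingly, a well chosen inverse of \emph{larger} shift has a \emph{smaller} cone.

\begin{thm}\label{thm:inverse}
Let $\phi:X\to Y$ be a morphism in a TPC whose cone is $r$-acyclic, $r>0$. Let $\sigma\ge r$ and
\[
s>\max\{\sigma,\ 3r-\sigma\}.
\]
Then there is $\psi:Y\to X$ with $\psi\phi=t^\sigma1_X$ whose cone is $s$-acyclic. In particular, for $\sigma=\frac32r$ every $s>\frac32r$ is allowed.
\end{thm}

Proposition \ref{prop:sharp} shows that the bound is optimal for every $\sigma$.

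The difficulty in the proof is that cones are not functorial. We split $t^\sigma$ into many small factors. Maps of cones that respect all the intermediate steps turn out to be unique up to an error killed by a single factor.

Fix $\ep>0$ and put $\tau=t^\ep$. For each object $B$ and each $m\ge0$, choose an exact triangle
\[
B\xrightarrow{\tau^m}B\xrightarrow{i_m}B_m\xrightarrow{\partial_m}TB,\qquad \sh(i_m)=0 .
\]
Thus $B_0=0$, and $\tau^m$ kills $B_m$ by \eqref{eq:axiom}. The octahedral axiom for $\tau^m\circ\tau$ gives an exact triangle
\[
B_1\xrightarrow{\iota}B_{m+1}\xrightarrow{p}B_m\xrightarrow{\delta}TB_1
\]
with $\delta=Ti_1\circ\partial_m$ and
\begin{equation}\label{eq:tower}
pi_{m+1}=i_m,\quad \partial_mp=\tau\partial_{m+1},\quad
\partial_{m+1}\iota=\partial_1,\quad \iota i_1=\tau^mi_{m+1}.
\end{equation}
We fix these choices. The same letters are used for all objects and levels, and $p^k$ is a composition of $k$ consecutive maps $p$.

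\begin{lem}\label{lem:pullback}
Let $b:U\to B_m$ and $g:U\to TB$ satisfy $\partial_mb=\tau g$. Then there is $b':U\to B_{m+1}$ with $pb'=b$ and $\partial_{m+1}b'=g$.
\end{lem}

\begin{proof}
We have $\delta b=\tau\,Ti_1\circ g=0$, so $b=pb''$ for some $b''$. Then $\tau(g-\partial_{m+1}b'')=0$, so $g-\partial_{m+1}b''=\partial_1c$ for some $c$. Put $b'=b''+\iota c$.
\end{proof}

A \emph{chain} of length $N$ from $V$ to $B$ is a sequence of morphisms $c_m:V_m\to B_m$, $0\le m\le N$, with $pc_{m+1}=c_mp$. Its \emph{foot} is $c_Ni_N:V\to B_N$. Note that $c_mi_m=p^{N-m}c_Ni_N$. Chains can be composed termwise.

\begin{lem}\label{lem:chains}
\begin{itemize}
\item[(i)] If a chain has foot $0$, then $c_Np=0$ on $V_{N+1}$.
\item[(ii)] Every $b:V\to B_N$ is the foot of a chain.
\item[(iii)] For every $g:V_N\to TB$ there is a chain with $\partial_Nc_N=g$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $c_mi_m=0$, we can write $c_m=\gamma_m\partial_m$ with $\gamma_m:TV\to B_m$. The chain condition gives $(p\gamma_{m+1}-\tau\gamma_m)\partial_{m+1}=0$. So $p\gamma_{m+1}-\tau\gamma_m$ is a multiple of $\tau^{m+1}$. Its target is $B_m$, hence it is zero.

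We claim that $\tau\gamma_m=0$ for all $m$. This holds for $m=0$. If it holds for $m$, then $p\gamma_{m+1}=0$, so $\gamma_{m+1}$ factors through $B_1$ and is killed by $\tau$. Therefore $c_Np=\tau\gamma_N\partial_{N+1}=0$.

(ii) Put $b_m=p^{N-m}b$. We construct $c_m$ with $c_mi_m=b_m$ by induction, starting with $c_0=0$. As $\tau^{m+1}b_{m+1}=0$, there is $c':V_{m+1}\to B_{m+1}$ with $c'i_{m+1}=b_{m+1}$. Then $(pc'-c_mp)i_{m+1}=0$, so
\[
pc'-c_mp=\gamma\partial_{m+1}\qquad\text{for some }\gamma:TV\to B_m .
\]
We show that $\gamma$ lifts through $p$. Since $\delta c_mi_m=\delta pb_{m+1}=0$, we have $\delta c_m=\gamma'\partial_m$ with $\gamma':TV\to TB_1$. Hence
\[
\delta\gamma\partial_{m+1}=-\delta c_mp=-\tau\gamma'\partial_{m+1}=0 .
\]
So $\delta\gamma$ is a multiple of $\tau^{m+1}$ with target $TB_1$, and is therefore zero. Write $\gamma=p\tilde\gamma$ and put $c_{m+1}=c'-\tilde\gamma\partial_{m+1}$.

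(iii) Since $\tau\iota=0$, there are maps $e':V_m\to V_{m+1}$ with $e'p=\tau$. Put $g_m=g\,e'^{N-m}:V_m\to TB$, so that $g_mp=\tau g_{m+1}$. We construct $c_m$ with $\partial_mc_m=g_m$, starting with $c_0=0$. Given $c_m$, we have $\partial_m(c_mp)=\tau g_{m+1}$, and Lemma \ref{lem:pullback} supplies $c_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
For an integer $N\ge1$ put
\[
\ep=\sigma/N,\qquad n=\lceil r/\ep\rceil,\qquad M=\max\{N+1,\ 3n-N\}.
\]
Then $1\le n\le N$. We take $N$ so large that $M\ep\le s$. Let
$X\xrightarrow{\phi}Y\to K\xrightarrow{f}TX$ be exact, so that $\tau^n$ kills $K$.

We will construct $G:K\to X_N$ with $\partial_NG=f$ whose cone is killed by $\tau^M$. This suffices. Indeed, the cones of $f$ and $\partial_N$ are $TY$ and $TX$, and they receive the maps $-T\phi$ and $-\tau^N$ from $TX$. The octahedral axiom for $f=\partial_NG$ thus gives $\psi:Y\to X$ with $\psi\phi=\tau^N=t^\sigma$ and $\cone\psi\cong\cone G$.

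\smallskip
\emph{Step 1: a lift of $f$ to $X_n$.} As $\tau^n$ kills $K$, there is $\mu:K_n\to K$ with $\mu i_n=1$, and $\partial_n:K_n\to TK$ is a split epimorphism. By Lemma \ref{lem:chains}(iii) there is a chain $(c_m)$ of length $n$ from $K$ to $X$ with $\partial_nc_n=f\mu$. Its foot $g=c_ni_n$ satisfies $\partial_ng=f$.

We have $(g\mu-c_n)i_n=0$, so $g\mu-c_n=\gamma\partial_n$ with $\gamma:TK\to X_n$. Moreover $\partial_n\gamma\partial_n=f\mu-f\mu=0$, and therefore $\partial_n\gamma=0$. Hence
\begin{equation}\label{eq:step1}
g\mu=c_n+i_n\theta\partial_n\qquad\text{for some }\theta:TK\to X .
\end{equation}
Note that $\tau^n\theta=0$, because the source of $\theta$ is $TK$.

\smallskip
\emph{Step 2: a lift to $X_N$.} By Lemma \ref{lem:pullback} there are maps $e:X_m\to X_{m+1}$ with $pe=\tau$ and $\partial_{m+1}e=\partial_m$. The map $ei_m-\tau i_{m+1}$ is killed by $p$, so it equals $\iota c$ for some $c$. It is also killed by $\partial_{m+1}$, so $\partial_1c=0$ and $c$ factors through $i_1$. By \eqref{eq:tower}, for $m\ge1$ we get $ei_m=\tau i_{m+1}\kappa_m$ with $\kappa_m:X\to X$. Consequently
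\[
e^{N-n}i_n=\tau^{N-n}i_N\kappa\qquad\text{for some }\kappa:X\to X .
\]
Put $G=e^{N-n}g$, so that $\partial_NG=f$. Define
\[
\tilde c_m=\begin{cases}\tau^{N-n}c_m,& 0\le m\le n,\\
\tau^{N-m}e^{m-n}c_np^{m-n},& n\le m\le N.\end{cases}
\]
Since $pe=\tau$, this is a chain of length $N$ from $K$ to $X$. Its foot is $G$. Composing \eqref{eq:step1} with $e^{N-n}$ on the left and $p^{N-n}$ on the right gives
\begin{equation}\label{eq:step2}
G\mu p^{N-n}=\tilde c_N+\tau^{2(N-n)}\,i_N\kappa\theta\partial_N .
\end{equation}
The last term has gained a factor $\tau^{N-n}$ from each side. This is the source of the improvement.

\smallskip
\emph{Step 3: the cone of $G$.} Let $V\xrightarrow{k}K\xrightarrow{G}X_N\to TV$ be exact. By Lemma \ref{lem:chains}(ii) there is a chain $(k_m)$ from $V$ to $K$ with foot $i_Nk$. Put
\[
\bar k=\mu p^{N-n}k_Np^{M-N}:V_M\to K,\qquad\text{so that}\quad\bar ki_M=k .
\]
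The chain $(\tilde c_mk_m)$ has foot $Gk=0$. As $M>N$, Lemma \ref{lem:chains}(i) gives $\tilde c_Nk_Np^{M-N}=0$. Also $\partial_Nk_Ni_N=0$, so $\partial_Nk_N=k'\partial_N$ for some $k':TV\to TK$. Now \eqref{eq:step2} yields
\[
G\bar k=\tau^{2(N-n)+(M-N)}\,i_N\kappa\theta k'\partial_M=0,
\]
because the exponent is at least $n$.

Thus $\bar k=k\rho$ for some $\rho:V_M\to V$. Then $k(1_V-\rho i_M)=0$, so $1_V-\rho i_M$ factors through $T^{-1}X_N$ and is killed by $\tau^N$. Since $\tau^Mi_M=0$, we conclude that $\tau^M1_V=0$.
\end{proof}

\section{Triangular weights on $\C_\infty$}

\subsection{Weighted triangles and the main result}
Let $\C$ be a TPC. We first recall \cite[Definitions 4.2.1 and 5.1.1]{BCZ1}.

Take an exact triangle $(u_1,u_2,u_3):A\to B\to C'\to TA$ of $\C_0$, an $r$-isomorphism $\phi:C'\to C$, and a right $r$-inverse $\psi$ of $\phi$. Then
\[
(u_1,\phi u_2,u_3\psi):\ A\to B\to C\to\Sigma^{-r}TA
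\]
is a \emph{strict exact triangle of weight $r$}. For an exact triangle $\Delta:A\to B\to C\to TA$ of $\C_\infty$, the weight $w_\infty(\Delta)$ is the infimum of the $r$ such that $\Delta$ is represented by a strict exact triangle of weight $r$
\[
A\to\Sigma^{-a}B\to\Sigma^{-a-b}C\to\Sigma^{-r}TA,\qquad a,b\ge0,\quad a+b\le r .
\]
The weight $\bar w(\Delta)$ is the infimum of $w_\infty$ over the triangles obtained from $\Delta$ by replacing $A$ with $\Sigma^xA$, $x\ge0$. With the conventions of \S\ref{subsec:conv}, this can be restated as follows.

\begin{dfn}
A \emph{presentation of size $r$} of $\Delta$ consists of an exact triangle $(u_1,u_2,u_3):A\to B\to C'\to TA$ in $\C$ and a morphism $\phi:C'\to C$ with $r$-acyclic cone, such that
\[
\Delta=\bigl([u_1],\,[\phi u_2],\,[u_3][\phi]^{-1}\bigr)
\]
and the numbers $a=\sh(u_1)$, $b=\sh(\phi u_2)$ satisfy $a,b\ge0$ and $a+b\le r$. For a \emph{stable} presentation we require only $a\ge0$ and $0\le b\le r$.
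\end{dfn}

Thus $w_\infty$ is the infimum of the sizes of presentations, and $\bar w$ is the infimum of the sizes of stable presentations.

The category $\C_\infty$ is the Verdier quotient of $\C_0$ by the thick subcategory of objects that are $r$-acyclic for some $r$ \cite[Chapter 2]{BCZ2}. We apply \S\ref{subsec:verdier} with
\[
\ell(K)=\inf\{r\ :\ K\text{ is $r$-acyclic}\}
\]
and call the resulting weight $\omega$. For $\lambda>0$, the weight obtained from $\lambda\lceil\ell/\lambda\rceil$ is denoted by $\omega_\lambda$.

\begin{thm}\label{thm:main}
Let $\C$ be a triangulated persistence category.
\begin{itemize}
\item[(i)] The function $\omega$ is a subadditive, rotation invariant, approximate triangular weight on $\C_\infty$. Each $\omega_\lambda$ is a subadditive, rotation invariant triangular weight. We have $\omega\le\omega_\lambda\le2w_\infty+3\lambda$, and $\omega_\lambda\to\omega$ pointwise as $\lambda\to0$.
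\item[(ii)] The image in $\C_\infty$ of a strict exact triangle of weight $r$ has $\omega\le r$. Moreover,
\[
\bar w\le w_\infty\le\tfrac32\,\omega\qquad\text{and}\qquad\omega\le2\,w_\infty .
\]
\item[(iii)] For every exact triangle $\Delta$ of $\C_\infty$ and every $n\in\mathbb Z$,
\[
w_\infty(R^n\Delta)\le\tfrac32\,w_\infty(\Delta).
\]
\end{itemize}
The constant $\frac32$ is optimal. Over every field and for every $r>0$, there is a TPC with a strict exact triangle of weight $r$ whose image $\Delta$ satisfies $\bar w(R\Delta)=w_\infty(R\Delta)=\frac32r$.
\end{thm}

\begin{rem}
(a) The optimality does not depend on our choice of $\omega$. Let $w$ be any rotation invariant function that is at most $r$ on strict triangles of weight $r$. If $\bar w\le c\,w$ in the TPC above, then $c\ge\frac32$.

(b) There is no analogue of (iii) for $\bar w$. Let $A$ be a one-dimensional filtered complex. The triangle $A\to0\to\Sigma^rTA\to TA$ has $\bar w=0$, and its rotation has $\bar w=r$.
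\end{rem}

We prove (i)--(iii) in the next two subsections. The example is given in \S\ref{subsec:dg}.

\subsection{Comparison of the weights}
A presentation of size $r$ of $\Delta$ gives an exact triangle $\Sigma^aA\to B\to C'\to T\Sigma^aA$ of $\C_0$. This is a model of $\Delta$, through the identity of $B$ and the zigzags
\[
\Sigma^aA\xrightarrow{\eta_a}A,\qquad C'\xrightarrow{\phi}\Sigma^{-b}C\xleftarrow{\eta_b}C .
\]
By \eqref{eq:axiom}, $\omega(\Delta)\le a+r+b\le2r$. Likewise $\omega_\lambda(\Delta)\le2r+3\lambda$. The image of a strict triangle has $a=b=0$, so $\omega\le r$ on it. Zigzags are finite, so $\omega_\lambda\to\omega$. Together with Proposition \ref{prop:verdier}, this proves (i) and (ii), except for the inequality $w_\infty\le\frac32\omega$.

Call a morphism $\chi$ \emph{$s$-small} if $0\le\sh(\chi)\le s$ and $\cone\chi$ is $s$-acyclic. The composition of an $s$-small and an $s'$-small morphism is $(s+s')$-small. If $\phi$ is an $r$-isomorphism and $s>\frac32r$, then $\phi$ is $s$-small, and $[\phi]^{-1}$ has an $s$-small representative by Theorem \ref{thm:inverse}. Hence an isomorphism $\alpha$ of $\C_\infty$ has an $s$-small representative for every $s>\frac32\|\alpha\|$.

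Suppose that $\omega(\Delta)<L$. By Lemma \ref{lem:transport}, $\Delta$ has a model
\[
\Delta'=(u_1,u_2,u_3):A'\to B\to C'\to TA'
\]
whose isomorphism $(\alpha,1_B,\gamma)$ satisfies $\|\alpha\|+\|\gamma\|<L$. Choose an $s_1$-small representative $\chi$ of $\alpha^{-1}$ and an $s_2$-small representative $\phi$ of $\gamma$, with $s_1+s_2\le\frac32L$.

By (O) there is a morphism $(\chi,1,\chi')$ from an exact triangle on $u_1\chi$ to $\Delta'$, and $\cone\chi'$ is $s_1$-acyclic. That triangle and the map $\phi\chi'$ form a presentation of $\Delta$ of size $s_1+s_2$, with $a=\sh(\chi)$ and $b=\sh(\phi)$. So $w_\infty(\Delta)\le\frac32L$, as required.\qed

\subsection{Rotation}
Take a presentation of $\Delta$ of size $r>0$. Let $\sigma\ge r$ and $s>\max\{\sigma,3r-\sigma\}$. We produce presentations of $R\Delta$ and $R^2\Delta$ of size $s$.

By (O) there is a morphism $(1,\phi,\phi')$ from $(u_2,u_3,-Tu_1)$ to an exact triangle $(\phi u_2,x,y)$, and $\cone\phi'$ is $r$-acyclic. Theorem \ref{thm:inverse} gives $\psi$ with $\psi\phi'=t^\sigma$ and $s$-acyclic cone. From $x\phi=\phi'u_3$ and $y\phi'=-Tu_1$ we get
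\[
\bigl([\phi u_2],[\psi x],[y][\psi]^{-1}\bigr)=R\Delta .
\]
The two relevant shifts are $b$ and
\[
\sh(\psi x)=\sigma+\sh(u_3)-\sh(\phi)=\sigma-a-b .
\]
They are non-negative and their sum is at most $s$. So this is a presentation of $R\Delta$ of size $s$.

For $R^2\Delta$, choose instead $\psi$ with $\psi\phi=t^\sigma$ and $s$-acyclic cone. By (O) there is a morphism $(\psi,1,\psi')$ from an exact triangle on $u_3\psi$ to $(u_3,-Tu_1,-Tu_2)$, and $\cone\psi'$ is $s$-acyclic. That triangle and $\psi'$ present $R^2\Delta$, with shifts $\sigma-a-b$ and $a$.

Finally, $(-Tu_1,-Tu_2,-Tu_3)$ and $T\phi$ present $R^3\Delta$, and likewise for $R^{-3}\Delta$. So $R^3$ preserves $w_\infty$. Taking $\sigma=\frac32r$ proves (iii).\qed

\medskip
The case $a=b=0$ of the first construction gives the version for strict triangles.

\begin{cor}\label{cor:strict}
Let $A\to B\to C\to\Sigma^{-r}TA$ be strict exact of weight $r>0$. For $\sigma\ge r$ and $s>\max\{\sigma,3r-\sigma\}$, its rotation in $\C_\infty$ is represented by a strict exact triangle of weight $s$
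\[
B\to C\to\Sigma^{-\sigma}TA\to\Sigma^{-s}TB .
\]
\end{cor}

\subsection{Fragmentation pseudo-metrics}
Fix a family of objects $\F$ containing $0$. A \emph{cone decomposition} of $X$ with linearization $(X_1,\dots,X_n)$ is a sequence of exact triangles $\Delta_i:X_i\to Y_{i-1}\to Y_i\to TX_i$ with $Y_0=0$ and $Y_n=X$.

As in \cite[\S2]{BCZ1}, let $\delta_\omega^\F(X,X')$ be the infimum of $\sum\omega(\Delta_i)$ over the decompositions of $X$ in which one $X_j$ is $T^{-1}X'$ and the others lie in $\F$. Put
\[
d^\F_\omega(X,X')=\max\{\delta^\F_\omega(X,X'),\,\delta^\F_\omega(X',X)\}.
\]
The pseudo-metrics $\bar d^\F$ and $d^\F$ of \cite{BCZ1} are defined in the same way, from $\bar w$ and from strict triangles respectively. The interleaving distance $d_{\rm int}(X,X')$ is the infimum of the $r$ for which there are $f:X\to X'$ and $g:X'\to X$ of shift $r$ with $gf=t^{2r}$ and $fg=t^{2r}$.

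\begin{cor}\label{cor:metric}
\begin{itemize}
\item[(i)] The function $d_\omega^\F$ is a pseudo-metric, and $\frac23\bar d^\F\le d^\F_\omega\le d^\F$.
\item[(ii)] If $T\F=\F$, then $\delta^\F_\omega$ is already symmetric.
\item[(iii)] We have $d_{\rm int}\le d_\omega^{\{0\}}\le5\,d_{\rm int}$.
\end{itemize}
\end{cor}

\begin{proof}
We use the refinement property of \cite[\S4.3.1]{BCZ1}. If a term of a linearization has its own decomposition, with linearization $(A_1,\dots,A_k)$, then it can be replaced by $(TA_1,\dots,TA_k)$, and the total weights at most add. The proof applies Definition \ref{def:weight} finitely many times, so it holds for $\omega$ with an arbitrarily small error.

(i) The triangle inequality follows from refinement, as in \cite{BCZ1}. The bounds follow from Theorem \ref{thm:main}(ii).

(ii) An exact triangle $P\to P'\to P''\to TP$ gives a decomposition of $P''$ of the same weight, with linearization $(T^{-1}P',P)$. Take a decomposition of $X$ with $X_j=T^{-1}X'$. Then $R\Delta_j$ decomposes $X'$ with linearization $(T^{-1}Y_j,Y_{j-1})$.

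For $i=j,\dots,n-1$ in turn, use $R^{-4}\Delta_{i+1}$ to replace $T^{-1}Y_i$ by $(T^{-1}X_{i+1},T^{-1}Y_{i+1})$. If $j>1$, use $\Delta_1,\dots,\Delta_{j-1}$ to replace $Y_{j-1}$ by $(TX_1,\dots,TX_{j-1})$. The result decomposes $X'$ into $T^{-1}X$ and objects of $\F$. By rotation invariance, $\delta_\omega^\F(X',X)\le\sum\omega(\Delta_i)$.

(iii) We first show that $\delta_\omega^{\{0\}}(X,X')$ is the infimum of $\|\alpha\|$ over the isomorphisms $\alpha:X\to X'$ of $\C_\infty$. Formula \eqref{eq:iso} gives $\le$. Conversely, take a decomposition with $X_j=T^{-1}X'$. For $i\ne j$, \eqref{eq:iso} and rotation invariance give $\omega(\Delta_i)=\|Y_{i-1}\to Y_i\|$. So replacing $Y_{j-1}$ by $0$ in $\Delta_j$ increases $\omega$ by at most $\sum_{i<j}\omega(\Delta_i)$. By \eqref{eq:iso}, $\|Y_j\to X'\|\le\sum_{i\le j}\omega(\Delta_i)$. Composing with the isomorphism $X\to Y_j$ gives $\ge$.

Let $\phi$ be an $r$-isomorphism with left and right $r$-inverses $\chi$ and $\psi$. Then $t^r\chi=\chi\phi\psi=t^r\psi$, so $(t^r\phi,\chi)$ is an $r$-interleaving. Interleavings compose, and the first inequality follows.

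Let $(f,g)$ be an $r$-interleaving and let $(f,i,q)$ be exact, with third object $Z$. Then $t^{2r}i=0$ and $t^{2r}q=0$. So $t^{2r}1_Z$ factors through $q$, and $t^{4r}1_Z=0$. The zigzag $X\xleftarrow{\eta_r}\Sigma^rX\xrightarrow{f}X'$ now gives
\begin{equation}\label{eq:five}
\|[f]\|\le5r .
\end{equation}
This proves the second inequality.
\end{proof}

\section{Examples}

\subsection{A filtered dg-category}\label{subsec:dg}
Fix $r>0$. Let $\mathcal A$ be the filtered dg-category with two objects $X,K$ and
\begin{gather*}
\Hom(X,X)=\kk,\qquad \Hom(K,K)=\kk[h],\\
\Hom(K,X)=f\,\kk[h],\qquad \Hom(X,K)=0 .
\end{gather*}
Here $h$ has degree $-1$ and $f$ has degree $1$, with $dh=1_K$ and $df=0$. By the Leibniz rule, $d(h^j)$ is $h^{j-1}$ for odd $j$ and $0$ for even $j$. Both $h^j$ and $fh^j$ have filtration level $jr$.

The category $\C=H^0(Tw\,\mathcal A)$ of filtered twisted complexes is a TPC \cite[\S6.1]{BCZ1}. Recall that a map of level $x$ from $P$ to $P'$ has level $x+b-a$ as a map $\Sigma^aP\to\Sigma^bP'$. The level of a matrix is the largest level of an entry.

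Let $Y$ be the twisted complex $X\oplus K$ with twisting map $f$, and let $\phi:X\to Y$ be the inclusion. Its cone is isomorphic to $K$ in $\C_0$. Since $dh=1_K$, the map $\phi$ is an $r$-isomorphism.

\begin{prop}\label{prop:sharp}
If $\psi\in\Mor^\sigma(Y,X)$ has $s$-acyclic cone, then $\sigma\ge r$ and $s\ge\max\{\sigma,3r-\sigma\}$. In particular, $s\ge\frac32r$.
\end{prop}

\begin{proof}
The closed maps $Y\to X$ of degree $0$ are the multiples of $(1_X,-fh)$, which has level $r$. As $X$ is not acyclic, $\psi\ne0$. So $\sigma\ge r$, and we may assume $\psi=(1_X,-fh)$.

The cone of $\psi$ is $X\oplus X'\oplus K'$, where $X'=T\Sigma^\sigma X$ and $K'=T\Sigma^\sigma K$. Its twisting maps are
\[
\pm1:X'\to X,\qquad\pm f:K'\to X',\qquad\pm fh:K'\to X .
\]
The signs will not matter. Let $H$ be a contraction of the cone, of level at most $s$. For degree reasons, $H$ has only the following entries, with $c_1,\dots,c_4\in\kk$:
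\[
\begin{array}{c|cccc}
&X\to X'&K'\to K'&K'\to X'&K'\to X\\\hline
\text{entry}&c_1&c_2h&c_3fh^2&c_4fh^3\\
\text{level, if nonzero}&\sigma&r&2r&3r-\sigma
\end{array}
\]
The differential of $H$ is the identity. Its entries $X\to X$ and $K'\to K'$ give $c_1=\pm1$ and $c_2=\pm1$. Its entry $K'\to X$ gives
\[
(\pm c_2\pm c_3\pm c_4)\,fh^2=0 .
\]
So $c_1\ne0$, and at least one of $c_3,c_4$ is nonzero. Hence $s\ge\sigma$ and $s\ge\min\{2r,3r-\sigma\}=3r-\sigma$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The triangle $X\xrightarrow{\phi}Y\to0\to\Sigma^{-r}TX$ is strict exact of weight $r$, because $K\to0$ is an $r$-isomorphism. Let $\Delta$ be its image. A stable presentation of size $s$ of $R\Delta:Y\to0\to TX\to TY$ contains a morphism $TY\to TX$ with $s$-acyclic cone. So $\bar w(R\Delta)\ge\frac32r$ by Proposition \ref{prop:sharp}. Part (iii) gives $w_\infty(R\Delta)\le\frac32r$.
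\end{proof}

The same triangle shows that Corollary \ref{cor:strict} is optimal for every $\sigma$. If one insists on the third object $\Sigma^{-r}TA$, as in \cite[Remark 4.2.7]{BCZ1}, then the weight $2r$ cannot be lowered at all.

\begin{ex}\label{ex:oct}
In this TPC, $w_\infty$ is not even an approximate triangular weight. Let $\Delta_1$ be the split triangle $T^{-1}X\to X\to X\oplus X\to X$, whose second map is the first inclusion. Put $D=\Sigma^rX\oplus\Sigma^rY$. Let $\Delta_2$ be $X\oplus X\to D\to0\to T(X\oplus X)$, with first map $1\oplus\phi$, of shift $r$. Then $w_\infty(\Delta_1)+w_\infty(\Delta_2)\le r$.

Suppose that $\Delta_3:X\to D\to F\to TX$ and $\Delta_4:X\to F\to0\to TX$ complete the diagram and have presentations of sizes $x$ and $y$. The modules $\Mor(X,X)$ and $\Mor(X,Y)$ have injective structure maps. So the first map presenting $\Delta_3$ is $t^{a-r}$ times the canonical map onto $\Sigma^rX$, for some $a\in[r,x]$. Its cone is the direct sum of $\Sigma^rY$ and an $(x-r)$-acyclic object. We obtain a map $Y\to F$ with $(2x-r)$-acyclic cone.

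The presentation of $\Delta_4$ gives a map $X\to F$ with $y$-acyclic cone. Invert it by Theorem \ref{thm:inverse}, and apply Proposition \ref{prop:sharp} to the composition $Y\to F\to X$. This gives $2x-r+\frac32y\ge\frac32r$, and hence $x+y\ge\frac54r$.
\end{ex}

\subsection{Filtered cochain complexes}
Let $X$ be the filtered complex concentrated in degree $0$ with one generator at each integer level, and let $X'=\Sigma^{1/2}X$. Each of $X,X'$ is $0$-isomorphic to a positive shift of the other. The triangles $T^{-1}P\to0\to\Sigma^aP\to P$ with $a\ge0$ have $\bar w=0$, so $\bar d^{\{0\}}(X,X')=0$.

On the other hand, a composition $X\to X'\to X$ of two maps of shift less than $\frac12$ strictly lowers the filtration, so it is not the identity. Corollary \ref{cor:metric}(iii) gives $d_\omega^{\{0\}}(X,X')\ge\frac12$. Thus $\omega$ separates objects that $\bar w$ does not.

\subsection{The error term in the octahedral axiom}\label{subsec:error}
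We give a TPC in which \eqref{eq:oct} fails for both $\bar w$ and $\omega$. Its morphism modules are not semi-continuous, which the definition in \cite[\S3.1]{BCZ1} explicitly allows.

Let $U=\kk^2$ and $V=\kk^3$. The objects are bounded complexes of finite direct sums of the spaces $\Sigma^aU$ and $\Sigma^aV$, where $a\in\mathbb R$ is called the level. In a map of shift $x$, an entry $\Sigma^aP\to\Sigma^bP'$, with $P,P'\in\{U,V\}$, is
\begin{itemize}
\item any linear map, if $b-a<x$;
\item a scalar, if $b-a=x$ and $P=P'$;
\item zero otherwise.
\end{itemize}
Differentials have shift $0$, and $\Mor^x$ consists of chain maps modulo homotopies, both of shift $x$. The $0$-level is the homotopy category of an additive category, and the usual contraction of $\cone\eta_r$ has shift $r$. So this is a TPC.

Let $j:U\to V$ be injective. Let $\Delta_1$ be the split triangle $T^{-1}V\to U\to U\oplus V\to V$. Let
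\[
\Delta_2:\ U\oplus V\xrightarrow{(j,1)}V\to TU\to T(U\oplus V)
\]
be obtained from the split triangle with first map $(0,1)$ through the automorphism $\alpha(u,v)=(u,v-ju)$ of $U\oplus V$ in $\C_\infty$. Both $\alpha$ and $\alpha^{-1}$ are defined with any positive shift, so $\|\alpha\|=0$ by \eqref{eq:five}. Hence $\omega$ vanishes on $\Delta_1$ and $\Delta_2$, and so does $\bar w$.

Since $\bar w\le\frac32\omega$, it suffices to rule out exact triangles
\[
\Delta_3:U\xrightarrow{j}V\to F\to TU,\qquad\Delta_4:V\to F\to TU\to TV
\]
with $\bar w(\Delta_3)=\bar w(\Delta_4)=0$. Suppose that they exist.

Write $H^{\le x}$ for the cohomology of the subcomplex formed by the summands of level at most $x$. An $\ep$-isomorphism induces an isomorphism on $H^{\le x}$ if neither complex has a summand with level in $(x,x+\ep]$. Indeed, for its cone the map $H^{\le x}\to H^{\le x+\ep}$ is then both bijective and zero.

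After cancelling invertible entries, we may assume that the differential of $F$ strictly lowers levels. Choose $c>0$ such that $F$ has no summand with nonzero level in $[-c,c]$, and put $\ep=c/10$. A stable presentation of $\Delta_3$ gives an $\ep$-isomorphism
\[
\cone(\Sigma^aU\xrightarrow{j}V)\to\Sigma^{-b}F,\qquad a>0,\quad0\le b\le\ep .
\]
Taking $x=-c/2$ shows that the part of $F$ of negative level has no cohomology. So $H^{\le0}(F)$ is isomorphic to the sum of the summands of level $0$. Its dimension has the form $2m+3n$ with $m,n\ge0$, and so is not $1$.

Next take $x\in\{c/4,c/2\}$ with $a\notin(x,x+\ep]$. This shows that $H^{\le0}(F)$ is $V$ or $V/jU$, in degree $0$. It is therefore $V$.

Finally, a stable presentation of $\Delta_4$ gives an $\ep$-isomorphism
\[
\cone(\Sigma^{a'}V\to F)\to\Sigma^{-b'}TU,\qquad0\le b'\le\ep .
\]
Take $x\in\{c/4,c/2\}$ with $a'\notin(x,x+\ep]$. The Euler characteristic of $H^{\le x}$ is $3$ or $0$ for the source, and $-2$ for the target. This is a contradiction.

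\subsection{Remaining questions}
Two constants are not determined here. We do not know whether the factor $2$ in $\omega\le2w_\infty$ is optimal. Also, the best factor in the weak octahedral inequality for $w_\infty$ is only known to lie between $\frac54$ (Example \ref{ex:oct}) and $2$ \cite[Remark 5.3.2]{BCZ1}.

\end{document}
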